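\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\DD}{\mathcal D}
\newcommand{\trm}{\mathbf 1}
\newcommand{\ini}{\mathbf 0}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Grph}{\mathsf{Grph}}
\newcommand{\Tt}{\overline T}
\newcommand{\Kt}{\overline K}
\newcommand{\Enr}{(\overline T,\V)\text{-}\mathsf{Cat}}
\newcommand{\Int}{\mathsf{Cat}(T,\V)}
\newcommand{\relto}{\nrightarrow}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
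\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Enriched and internal multicategories]{Enriched and internal
multicategories: a direct proof of the embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{generalized multicategory, cartesian monad, extensive category,
coreflective subcategory, effective descent morphism}
\subjclass{18B50, 18C15, 18D20, 18D40}

\begin{abstract}
  For a cartesian monad $T$ on a lextensive category $\V$, subject to a
  ``strong conjoint'' condition, Prezado and Lucatelli Nunes obtained an
  adjunction between enriched $(\Tt,\V)$-categories and internal
  $T$-categories. Its left adjoint is fully faithful and preserves pullbacks
  when the copower functor $\Set\to\V$ is fully faithful. We give a short
  proof of this theorem, with no change-of-base theory: $\Tt$ is the
  restriction of a subfunctor of $T$, the enriched axioms are the internal
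  ones, and the right adjoint is a single pullback.

  We also show that the condition amounts to fibrewise discreteness of $T$
  together with one morphism being monic. Fibrewise discreteness alone had
  been claimed to suffice, but the free category monad on graphs is a
  counterexample. Finally, we determine the image of the embedding, and deduce
  that it reflects effective descent morphisms.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A category enriched in a lextensive category $\V$ gives rise to a category
internal to $\V$, whose object of morphisms is the coproduct of the
hom-objects. This comparison was considered for presheaf categories in
\cite{Ver92}. By \cite[Section~9]{Luc18} and \cite{CFP17}, for suitable $\V$
it identifies the enriched categories with those internal categories whose
object of objects is discrete.

Both notions extend to \textit{generalized multicategories}, in which a monad
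prescribes the shape of the domains. On the internal side we have the
$T$-categories of \cite{Bur71,Her00,Lei04}, and on the enriched side the
$(T,\V)$-categories of \cite{CT03}; a definition covering both is given in
\cite{CS10}. Prezado and Lucatelli Nunes \cite{PL} compare the two. They
transport a cartesian monad $T$ on $\V$, along the adjunction
$-\ast\trm\dashv\V(\trm,-)$ between $\Set$ and $\V$, to a monad $\Tt$ on
$\V$-matrices, which comes with a comparison $\phi$ from $\Tt$ to $T$. Their
main theorem \cite[Section~9]{PL} says that, if $\phi$ \textit{has a strong
conjoint}, there is an adjunction
\begin{equation*}
  \begin{tikzcd}[column sep=huge]
    \Enr \ar[r,shift left=2,"L\,=\,-\ast\trm"] \ar[r,phantom,"\scriptstyle\bot"]
    & \Int, \ar[l,shift left=2,"{R\,=\,\V(\trm,-)}"]
  \end{tikzcd}
\end{equation*}
and that $L$ is fully faithful and preserves pullbacks if, in addition,
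$-\ast\trm\colon\Set\to\V$ is fully faithful. The proof goes through a general
theory of change-of-base for monads on pseudodouble categories
\cite[Sections~1--6]{PL}. The account in \cite[Chapter~5]{Pre} rests on the
same theory, and we know of no other proof.

Our purpose is to prove this theorem directly. The object $T\trm$ is the object
of \textit{arities}, and its points make up a discrete subobject. Let
$SV\subseteq TV$ consist of the elements whose arity lies in that subobject.
Once matrices are viewed as spans between discrete objects, $\Tt$ is just $S$.
It follows that an enriched category has the same composable pairs and triples
whether they are computed with $\Tt$ or with $T$. Hence no axiom has to be
transported, and $L$ is the inclusion of a full subcategory. The coreflection
is a pullback of a functor between chaotic categories, so it needs no
verification of axioms either.

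The hypothesis calls for a comment. According to \cite[Theorem~8.6]{PL}, when
$-\ast\trm$ is fully faithful, $\phi$ has a strong conjoint exactly when $T$ is
\textit{fibrewise discrete}, and \cite[Theorem~9.2]{PL} is stated in these
terms. That equivalence is incorrect, and \textit{the embedding theorem is
false if only fibrewise discreteness is assumed}. One must also ask that the
counit $\V(\trm,T\trm)\ast\trm\to T\trm$ be monic, as it always is in $\Set$,
$\Top$ and $\Cat$. We prove the theorem in full under the strong conjoint
hypothesis, which is the one that the construction in \cite{PL} uses, and we
show that this covers every fibrewise discrete monad for which the conclusion
is true.

\subsection*{Outline of the paper:}

Section~\ref{sect:matrices} gives the definitions, and recalls how matrices are
identified with spans. In Section~\ref{sect:arities} we compute $\Tt$
(Lemma~\ref{lem:S}) and put the strong conjoint condition in elementary terms
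(Proposition~\ref{prop:hyp}). The main result, Theorem~\ref{thm:main}, is
proved in Section~\ref{sect:embedding}.

The remaining sections are not needed for that proof.
Section~\ref{sect:scope} shows that the hypothesis is sharp, and contains the
counterexample (Proposition~\ref{prop:counter}). Section~\ref{sect:descent}
recovers the application to descent, and Section~\ref{sect:epilogue} compares
the two proofs. We take definitions from \cite{PL}, but none of its results.

\section{Matrices as spans}
\label{sect:matrices}

Throughout, $\V$ is a locally small, infinitary lextensive category
\cite{CLW93}, with terminal object $\trm$ and initial object $\ini$. We
abbreviate $D=-\ast\trm\colon\Set\to\V$, so that $DI=\sum_{i\in I}\trm$. Its
right adjoint is $\Gamma=\V(\trm,-)$, the set of \textit{points}. We put
$\flat=D\Gamma$, and write $\eta$ and $\epsilon\colon\flat\to\id$ for the unit
and counit. An object is \textit{discrete} if it is isomorphic to some $DI$.

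Apart from the existence of finite limits and small coproducts, all we use of
lextensivity is that, for each set $I$, the functor
\begin{equation}
  \label{eq:ext}
  \textstyle\sum\colon\V^I\longrightarrow\V/DI
\end{equation}
is an equivalence. Its inverse takes the fibres over the coprojections
$\trm\to DI$.

\subsection{Spans and matrices:}

A span $a\colon X\relto Y$ is a diagram $X\xleftarrow{d}A\xrightarrow{c}Y$,
with \textit{apex} $A$ and \textit{feet} $X,Y$. A 2-cell between spans consists
of morphisms between the apexes and between the feet that commute with the
legs. The composite $b\cdot a$ has apex $B\times_YA$, and the unit $1_X$ has
identity legs.

A matrix $a\colon I\relto J$ is a family of objects $a(i,j)$ of $\V$. A 2-cell
$a\to b$ over functions $f,g$ is a family of morphisms $a(i,j)\to b(fi,gj)$.
Composition is given by $(b\cdot a)(i,k)=\sum_jb(j,k)\times a(i,j)$, and the
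unit matrix is $\trm$ on the diagonal and $\ini$ elsewhere. We write $Da$ for
the span $DI\leftarrow\sum_{i,j}a(i,j)\to DJ$. The following is well known;
compare \cite{CFP17} and \cite[Section~7]{PL}.

\begin{lemma}
  \label{lem:mat}
  The functor $D\colon\Set\to\V$ preserves finite limits. Every span
  $DI\relto DJ$ is isomorphic to some $Da$. The assignment $a\mapsto Da$ is
  bijective on the 2-cells over each pair of functions, and preserves units
  and composites up to coherent isomorphism.
\end{lemma}

\begin{proof}
  The fibres of $V\times\sum_jW_j\to DJ$ are the $V\times W_j$, so products
  distribute over coproducts, and $DI\times DJ\cong D(I\times J)$. Since
  \eqref{eq:ext} preserves products, pullbacks over $DJ$ are computed fibre by
  fibre. Hence $D$ preserves pullbacks, and $Db\cdot Da$ has apex
  \[
    \sum_j\Big(\sum_kb(j,k)\times\sum_ia(i,j)\Big)
      \cong\sum_{i,k}(b\cdot a)(i,k).
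  \]
  This isomorphism commutes with the projections to the apexes of $Db$ and
  $Da$, which makes it natural and compatible with associators and unitors.
  The unit matrix sums to the unit span. The second assertion is
  \eqref{eq:ext} for the set $I\times J$. Lastly, a morphism from the apex of
  $Da$ to that of $Db$ lies over $Df\times Dg$ exactly when it takes each
  summand $a(i,j)$ into the fibre $b(fi,gj)$.
\end{proof}

For a span $a\colon X\relto Y$, the matrix
$\Gamma a\colon\Gamma X\relto\Gamma Y$ consists of the fibres of
$A\to X\times Y$ over pairs of points. By Lemma~\ref{lem:mat}, the span
$\flat a=D\Gamma a$ is
\begin{equation}
  \label{eq:flat}
  \flat X\longleftarrow\flat X\times_XA\times_Y\flat Y\longrightarrow\flat Y.
\end{equation}
The projection to $A$ is a 2-cell $\epsilon_a\colon\flat a\to a$, and
composition with it identifies 2-cells of matrices $b\to\Gamma a$ with 2-cells
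of spans $Db\to a$.

When $D$ is fully faithful, Lemma~\ref{lem:mat} allows us to \textit{identify
sets with discrete objects, and matrices with spans whose feet are discrete}.
We do so from now on, omitting $D$. The discrete objects are then closed under
coproducts and finite limits, and $\epsilon$ is a coreflection, both for
objects and for spans. The definitions below apply to an arbitrary $D$ once it
is reinserted.

\subsection{Generalized multicategories:}

We fix a cartesian monad $T=(T,m,e)$ on $\V$: the functor $T$ preserves
pullbacks, and the naturality squares of $m$ and $e$ are pullbacks. It acts on
spans and 2-cells componentwise. We write $\iota\colon1_{TX}\to T1_X$ for the
identity, and $\kappa\colon Tb\cdot Ta\to T(b\cdot a)$ for the canonical
isomorphism.

An \textit{internal $T$-category} is an object $X$ with a span
$a\colon TX\relto X$, a 2-cell $\upsilon\colon1_X\to a$ over $(e_X,\id)$ and a
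2-cell $\mu\colon a\cdot Ta\to a$ over $(m_X,\id)$. Suppressing associators and
unitors, the axioms are
\begin{equation}
  \label{eq:axioms}
  \begin{gathered}
    \mu\circ(\upsilon\cdot e_a)=\id,\qquad
    \mu\circ(\id\cdot(T\upsilon\circ\iota))=\id,\\
    \mu\circ(\id\cdot(T\mu\circ\kappa))=\mu\circ(\mu\cdot m_a).
  \end{gathered}
\end{equation}
A \textit{functor} $(X,a)\to(Y,b)$ is a morphism $f\colon X\to Y$ with a 2-cell
$\zeta\colon a\to b$ over $(Tf,f)$ such that
\begin{equation}
  \label{eq:functor}
  \zeta\circ\upsilon=\upsilon\circ1_f,\qquad
  \zeta\circ\mu=\mu\circ(\zeta\cdot T\zeta).
\end{equation}
This defines $\Int$. We also write $TC_0\leftarrow C_1\to C_0$ for the span of
a $T$-category $C$.

The induced monad on sets and matrices is $\Tt=\flat T$, and the comparison is
$\phi=\epsilon_T\colon\Tt\to T$. As for any monad transported along an
adjunction, its action on morphisms and 2-cells $\theta$, and its structure,
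are determined by
\begin{equation}
  \label{eq:Tbar}
  \begin{gathered}
    \phi\circ\Tt\theta=T\theta\circ\phi,\qquad
    \phi\circ\bar e=e,\qquad
    \phi\circ\bar m=m\circ T\phi\circ\phi,\\
    \phi\circ\bar\iota=\iota\circ1_\phi,\qquad
    \phi\circ\bar\kappa=\kappa\circ(\phi\cdot\phi).
  \end{gathered}
\end{equation}
The category $\Enr$ of \textit{enriched categories} is defined by
\eqref{eq:axioms} and \eqref{eq:functor}, with sets, matrices and
$(\Tt,\bar m,\bar e,\bar\iota,\bar\kappa)$ in place of objects, spans and
$(T,m,e,\iota,\kappa)$.

\subsection{The two functors:}

We record the formulas for the functors $L=-\ast\trm$ and $R=\V(\trm,-)$ of
\cite{PL}. That they define functors is part of what we shall prove.

For an enriched category $E$ with matrix
$\Tt X\xleftarrow{d}A\xrightarrow{c}X$, the span of $LE$ is
\begin{equation}
  \label{eq:L}
  TX\xleftarrow{\;\phi_X\circ d\;}A\xrightarrow{\;c\;}X.
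\end{equation}
It has the unit of $E$, and the multiplication which gives back that of $E$
when composed with the map of composable pairs induced by $\phi$.

For a $T$-category $C$, the enriched category $RC$ has objects $X=\flat C_0$,
and its matrix has apex
\begin{equation}
  \label{eq:R}
  C_1\times_{TC_0\times C_0}(\Tt X\times X),
\end{equation}
the pullback being taken along
$(T\epsilon_{C_0}\circ\phi_X)\times\epsilon_{C_0}$. Its unit and multiplication
are those of $C$, lifted along the projection to $C_1$.

\section{Discrete arities}
\label{sect:arities}

We shall work with the following conditions:
\begin{enumerate}[label=(H\arabic*)]
  \item\label{H1}
    $D\colon\Set\to\V$ is fully faithful;
  \item\label{H2}
    $T$ is \textit{fibrewise discrete}: for each discrete $X$, the fibres of
    $T!\colon TX\to T\trm$ over the points of $T\trm$ are discrete;
  \item\label{H3}
    $\epsilon_{T\trm}\colon\flat T\trm\to T\trm$ is monic.
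\end{enumerate}
Condition~\ref{H3} appears in \cite[Section~10]{PL}, as an additional
assumption for the results on descent. Given \ref{H3}, we define a subobject
\[
  SV=(T!)^{-1}(\flat T\trm)\subseteq TV
\]
for \textit{every} object $V$. This is the usual construction of a functor from
an object over $T\trm$, as in \cite[Section~6.2]{Lei04}. Since $T$ preserves
pullbacks, and hence monomorphisms, we have $SSV\subseteq TSV\subseteq TTV$.
For every $f\colon V\to W$,
\begin{equation}
  \label{eq:inverse}
  (Tf)^{-1}(SW)=SV\qquad\text{and}\qquad(TTf)^{-1}(SSW)=SSV.
\end{equation}
The first identity holds because $T!\circ Tf=T!$, and it makes $S$ a subfunctor
of $T$. Applying $T$ to it gives $(TTf)^{-1}(TSW)=TSV$, and the second identity
then follows from the first one for $Sf$.

\begin{lemma}
  \label{lem:S}
  Assume \textup{\ref{H1}--\ref{H3}}. Then $\Tt X=SX$ for every discrete $X$,
  and $\Tt$ takes a matrix $X\leftarrow A\to Y$ to $SX\leftarrow SA\to SY$. In
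  both cases, $\phi$ is the inclusion of $S$ into $T$.
\end{lemma}

\begin{proof}
  By \eqref{eq:ext} applied to $SX\to\flat T\trm$, the object $SX$ is the
  coproduct of the fibres in \ref{H2}, so it is discrete (as observed in
  \cite[Remark~8.5]{PL}). Every morphism from a discrete object to $TX$ factors
  through $SX$, because its composite with $T!$ factors through $\flat T\trm$.
  Thus $SX\subseteq TX$ is the coreflection of $TX$. By \eqref{eq:flat} and
  \eqref{eq:inverse}, the apex of $\Tt a$ is
  $(Td)^{-1}(SX)\cap(Tc)^{-1}(SY)=SA$.
\end{proof}

\subsection{Strong conjoints:}

We now relate these conditions to the hypothesis of \cite{PL}, making no
assumption on $D$. The conjoint $\phi_X^*$ is the span
$TX\leftarrow\flat TX=\flat TX$, and $\phi$ \textit{has a strong conjoint} if
the canonical 2-cell $\flat Ta\cdot\phi_X^*\to\phi_Y^*\cdot Ta$ is invertible
for every span $a\colon X\relto Y$ with discrete feet. On apexes, this 2-cell
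is the projection
\begin{equation}
  \label{eq:strong}
  \flat TX\times_{TX}TA\times_{TY}\flat TY
    \longrightarrow TA\times_{TY}\flat TY.
\end{equation}

\begin{proposition}
  \label{prop:hyp}
  Suppose that $\ini\not\cong\trm$. Then $\phi$ has a strong conjoint if and
  only if \textup{\ref{H1}--\ref{H3}} hold.
\end{proposition}

\begin{proof}
  Under \ref{H1}--\ref{H3}, both sides of \eqref{eq:strong} are $SA$.
  Conversely, suppose that \eqref{eq:strong} is always invertible, and let
  $X=DI$.

  For $a=1_X$, the map \eqref{eq:strong} is a projection of the kernel pair of
  $\phi_X$. So $\phi_X$ is monic, and the case $X=\trm$ is \ref{H3}.

  For $a=(X=X\to\trm)$, the domain of \eqref{eq:strong} is $\flat TX$, since
  $T!\circ\phi_X=\phi_\trm\circ\flat T!$ and $\phi_\trm$ is monic. So
  $\flat T!$ is the pullback of $T!$ along $\phi_\trm$. The fibre of $T!$ over
  a point is therefore the fibre of $D\Gamma T!$ over a coprojection, which is
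  discrete because $D$ preserves pullbacks. This is \ref{H2}.

  Finally, $e_X$ is monic, being a pullback of $e_\trm$, and $\flat$ preserves
  monomorphisms. From $e_X\circ\epsilon_X=\phi_X\circ\flat e_X$ we see that
  $\epsilon_X$ is monic, so its section $D\eta_I$ is invertible. The functor
  $D$ is faithful, since coprojections with distinct indices have pullback
  $\ini\not\cong\trm$. A faithful functor out of $\Set$ reflects isomorphisms,
  so $\eta$ is invertible, which is \ref{H1}.
\end{proof}

\section{The embedding theorem}
\label{sect:embedding}

The \textit{arity map} of a $T$-category $C$ is
$T!\circ d\colon C_1\to T\trm$. Let $\DD$ be the full subcategory of $\Int$ on
those $C$ for which $C_0$ is discrete and the arity map factors through
$\epsilon_{T\trm}$.

\begin{lemma}
  \label{lem:same}
  Assume \textup{\ref{H1}--\ref{H3}}. Then $L$ is a well-defined equivalence
  $\Enr\to\DD$.
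\end{lemma}

\begin{proof}
  Let $X$ be discrete. By Lemma~\ref{lem:S}, formula \eqref{eq:L} identifies
  the matrices $\bar a\colon\Tt X\relto X$ with the spans
  $a=(TX\xleftarrow{d}A\xrightarrow{c}X)$ for which $d$ factors through $SX$,
  that is, for which $T!\circ d$ factors through $\epsilon_{T\trm}$. By the
  same lemma, the apexes of $\bar a\cdot\Tt\bar a$ and
  $\bar a\cdot\Tt\bar a\cdot\Tt\Tt\bar a$ are the subobjects
  \begin{align*}
    A\times_{SX}SA&\subseteq A\times_{TX}TA=:A_2,\\
    A\times_{SX}SA\times_{SSX}SSA
      &\subseteq A\times_{TX}TA\times_{TTX}TTA=:A_3
  \end{align*}
  of the apexes of $a\cdot Ta$ and $a\cdot Ta\cdot TTa$.

  \textit{Both inclusions are equalities.} Indeed, let $(u,v)$ be a generalized
  element of $A_2$. Then $Tc(v)=d(u)$ lies in $SX$, so $v$ lies in $SA$, by
  \eqref{eq:inverse}. Since $d$ factors through $SX$, it follows that $Td(v)$
  lies in $SSX$. So, if $(u,v,w)$ is a generalized element of $A_3$, then
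  $TTc(w)=Td(v)$ lies in $SSX$, and $w$ lies in $SSA$, by \eqref{eq:inverse}
  again.

  Thus, for $\bar a$ and for $a$ alike, a unit and a multiplication are
  morphisms $\upsilon\colon X\to A$ and $\mu\colon A_2\to A$. As $\phi$ is an
  inclusion, \eqref{eq:Tbar} says that $\Tt\theta$, $\bar e$, $\bar m$,
  $\bar\iota$ and $\bar\kappa$ are the restrictions of $T\theta$, $e$, $m$,
  $\iota$ and $\kappa$. Therefore, in both cases, $\upsilon$ and $\mu$ are
  2-cells of the required form exactly when
  \[
    d\upsilon=e_X,\qquad c\upsilon=\id,\qquad
    d\mu(u,v)=m_X(Td(v)),\qquad c\mu(u,v)=c(u),
  \]
  and, in both cases, the axioms \eqref{eq:axioms} read
  \begin{gather*}
    \mu\big(\upsilon(cu),e_A(u)\big)=u=\mu\big(u,T\upsilon(du)\big)
      \qquad\text{for $u$ in $A$},\\
    \mu\big(u,T\mu(\kappa(v,w))\big)=\mu\big(\mu(u,v),m_A(w)\big)
      \qquad\text{for $(u,v,w)$ in $A_3$}.
  \end{gather*}
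  Here $\kappa(v,w)$ is the unique element of $TA_2$ that projects to $v$ in
  $TA$ and to $w$ in $TTA$. In the same way, a functor of either kind is a pair
  $f\colon X\to Y$, $\zeta\colon A\to B$ with
  \[
    d\zeta=Tf\circ d,\qquad c\zeta=fc,\qquad\zeta\upsilon=\upsilon f,\qquad
    \zeta\mu(u,v)=\mu\big(\zeta(u),T\zeta(v)\big)
  \]
  for $(u,v)$ in $A_2$. So the two categories have the same objects and the
  same morphisms.
\end{proof}

The right adjoint will come from \textit{chaotic} categories. For an object
$V$, consider the span $TV\leftarrow TV\times V\to V$. A 2-cell into it exists,
and is unique, for any given morphisms on the feet. Hence it carries a unique
$\upsilon$ and a unique $\mu$, and the equations \eqref{eq:axioms} and
\eqref{eq:functor} need only be checked on the feet, where they are the monad
laws and the naturality of $e$ and $m$. We obtain a $T$-category $KV$. The same
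argument makes the matrix $\Tt X\leftarrow\Tt X\times X\to X$ an enriched
category $\Kt X$, and the action of functors on objects gives bijections
\begin{equation}
  \label{eq:chaotic}
  \Hom(C,KV)\cong\V(C_0,V),\qquad\Hom(E,\Kt X)\cong\V(E_0,X).
\end{equation}
The pullback \eqref{eq:P} below is a variant of Burroni's reindexing of a
$T$-category along a morphism into its object of objects; see \cite{Bur71} and
\cite[Proposition~4.1]{TY}.

\begin{theorem}
  \label{thm:main}
  Let $T$ be a cartesian monad on a lextensive category $\V$, such that $\phi$
  has a strong conjoint. Then we have an adjunction
  \[
    L\dashv R\colon\Int\to\Enr.
  \]
  If $D\colon\Set\to\V$ is fully faithful, then $L$ is fully faithful and
  preserves pullbacks, and its essential image is $\DD$.
\end{theorem}

\begin{proof}
  If $\ini\cong\trm$, then $\V$ is equivalent to the terminal category, by
  \eqref{eq:ext} with $I=\emptyset$, and so is $\Int$. In this case $D$ is not
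  faithful, $\Enr\simeq\Set$, and $R$ picks out the singleton, so $L\dashv R$.
  Otherwise \ref{H1}--\ref{H3} hold, by Proposition~\ref{prop:hyp}, and $L$ is
  fully faithful with essential image $\DD$, by Lemma~\ref{lem:same}.

  \textit{Pullbacks.} In $\Int$, pullbacks are computed on objects of objects
  and on apexes. Indeed, as $T$ preserves pullbacks, the componentwise pullback
  of the underlying spans has the form $TX\relto X$. It inherits $\upsilon$ and
  $\mu$, and equations between 2-cells into it can be tested with the two
  projections. Next, functors commute with arity maps, so
  \begin{itemize}
    \item[($*$)] if $C_0$ is discrete and $C$ admits a functor to an object of
      $\DD$, then $C$ lies in $\DD$.
  \end{itemize}
  Since discrete objects are closed under pullbacks, so is $\DD$. Hence $\Enr$
  has pullbacks, and $L$ preserves them.

  \textit{The right adjoint.} Given a $T$-category $C$, form the pullback
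  \begin{equation}
    \label{eq:P}
    \begin{tikzcd}
      P \ar[r] \ar[d,"\pi",swap] \ar[rd,phantom,"\lrcorner",very near start]
        & L\Kt(\flat C_0) \ar[d,"k"] \\
      C \ar[r] & KC_0
    \end{tikzcd}
  \end{equation}
  in $\Int$, where the bottom functor is the identity on objects, and $k$ is
  $\epsilon_{C_0}$ on objects. We have $P_0=\flat C_0$, so $P$ lies in $\DD$,
  by ($*$).

  Let $E$ be an enriched category. By \eqref{eq:chaotic} and the full
  faithfulness of $L$, the map $\Hom(LE,k)$ is
  \[
    \epsilon_{C_0}\circ-\colon\V(E_0,\flat C_0)\to\V(E_0,C_0),
  \]
  which is a bijection because $E_0$ is discrete. Its pullback $\Hom(LE,\pi)$
  is then a bijection too. Thus $\pi$ is a coreflection of $C$ into $\DD$, and
  $L$ has a right adjoint. The apex of $P$ is \eqref{eq:R}, and its structure
  is lifted from $C$ along $\pi$, so this right adjoint is $R$.
\end{proof}

\section{Scope of the theorem}
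\label{sect:scope}

In \cite{PL}, the functor $R$ is constructed for every cartesian monad. Where
Theorem~\ref{thm:main} does not apply, all we use about $R$ is its underlying
set and matrix \eqref{eq:R}.

\begin{corollary}
  \label{cor:sharp}
  Let $D$ be fully faithful and $T$ fibrewise discrete. Then $R$ has a fully
  faithful left adjoint with underlying spans \eqref{eq:L} if and only if
  $\epsilon_{T\trm}$ is monic.
\end{corollary}

\begin{proof}
  Sufficiency follows from Proposition~\ref{prop:hyp} and
  Theorem~\ref{thm:main}. For necessity, put $Q=\flat T\trm$ and $E=\Kt\trm$,
  whose matrix is $Q=Q\to\trm$. The span of $LE$ is $T\trm\leftarrow Q\to\trm$,
  so the matrix of $RLE$ is $Q\leftarrow Q\times_{T\trm}Q\to\trm$. An
  isomorphism $E\cong RLE$ is the identity on the feet. It therefore makes the
  projection $Q\times_{T\trm}Q\to Q$ invertible, and $\epsilon_{T\trm}$ monic.
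\end{proof}

\subsection{Sets, spaces and categories:}

In $\Set$, $\Top$ and $\Cat$, every component of $\epsilon$ is monic. Over
these bases, Theorem~\ref{thm:main} applies to all fibrewise discrete cartesian
monads. Condition~\ref{H3} also follows from \ref{H1} whenever $T\trm$ is
discrete, as it is for the free monoid monad $V\mapsto\sum_nV^n$.

\subsection{Graphs:}

Let $\V=\Grph$ be the category of directed multigraphs, and let $T$ be the free
category monad, so that the edges of $TV$ are the paths in $V$. This pair is
one of the examples of \cite[Subsections~8.4 and~9.2]{PL}.

A point of a graph is a loop, and a discrete graph is a disjoint union of
single loops, so \ref{H1} holds. For discrete $X$, the edges of $TX$ are the
powers $x^n$ of the loops of $X$, with $n\in\N$. Every fibre of $TX\to T\trm$
over a point is thus a copy of $X$, and \ref{H2} holds. On sets, we have
\[
  \Tt X=\N\times X,\qquad\bar e(x)=(1,x),\qquad\bar m(k,(n,x))=(kn,x).
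\]
However, $\epsilon_{T\trm}\colon D\N\to T\trm$ identifies all the vertices, so
\ref{H3} fails. Here, no other choice of left adjoint can save the theorem.

\begin{proposition}
  \label{prop:counter}
  For the free category monad on $\Grph$, the functor $R$ is not essentially
  surjective. In particular, it has no fully faithful left adjoint.
\end{proposition}

\begin{proof}
  Let $A\subseteq D\N$ be the subgraph with all the vertices, and with the loop
  at $n$ only for $n\in\{1,2,4,8,\dots\}$. Consider the matrix
  $a=(D\N\hookleftarrow A\to\trm)$. Its entry $a(n)$ has one vertex, and has an
  edge exactly when $n$ is a power of $2$. A 2-cell into $a$ with given
  morphisms on the feet is unique if it exists. It exists exactly when the
  resulting map from the apex to $D\N$ sends every edge to a power of $2$.

  The unit $\upsilon$ exists because $1=2^0$. By \eqref{eq:flat}, an edge of
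  the apex of $a\cdot\Tt a$ consists of a loop $k$ of $A$, a path of length $k$
  in $A$, and an element $(k,n)$ of $\Tt\Tt\trm$ that names this path. As
  $k\geq1$, the path uses the loop $n$, which thus belongs to $A$. So $kn$ is a
  power of $2$, and $\mu$ exists. The axioms hold by uniqueness, and we have an
  enriched category $E$ with one object.

  Suppose that $E\cong RC$. Then $C_0$ has a single loop $r$, say at the vertex
  $x$. By \eqref{eq:R}, $a(n)$ is isomorphic to the subgraph of $C_1$ formed by
  the vertices over $(x,x)$ and the edges over $(r^n,r)$. So $C_1$ has just one
  vertex over $(x,x)$, and at this vertex there are loops $g_1$ over $(r,r)$
  and $g_2$ over $(r^2,r)$. They form a path $(g_1,g_2)$ with
  $Tc(g_1,g_2)=r^2=d(g_2)$. The composite $\mu(g_2,(g_1,g_2))$ is an edge over
  $(r^3,r)$. But $a(3)$ has no edges, a contradiction.

  Finally, a fully faithful left adjoint $F$ would give $E\cong RFE$.
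\end{proof}

\begin{remark}
  The discrepancy with \cite{PL} originates in Lemma~8.3 there, which infers a
  strong conjoint from the naturality squares of $\phi$ being pullbacks. The
  factorization built in its proof is shown to be unique only among those with
  a prescribed component in $\flat TX$. This yields a section of
  \eqref{eq:strong}, which is an inverse under \ref{H3}, but not in general.
\end{remark}

\section{Reflection of effective descent}
\label{sect:descent}

A morphism $p$ in a category with pullbacks is an \textit{effective descent
morphism} if the pullback functor $p^*$ between the slices is monadic; the
algebras for the induced monad are the \textit{descent data}. The embedding was
introduced in order to obtain the next result, \cite[Lemma~10.4]{PL}. It
follows formally from Theorem~\ref{thm:main}, by the standard argument for full
subcategories found in \cite{JT94}.

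\begin{corollary}
  \label{cor:descent}
  Under \textup{\ref{H1}--\ref{H3}}, the functor $L$ reflects effective descent
  morphisms.
\end{corollary}

\begin{proof}
  Let $p\colon B'\to B$ be a morphism of $\DD$ that is effective for descent in
  $\Int$. As $\DD$ is full and closed under pullbacks, the comparison functor
  for $p$ in $\DD$ is a restriction of the one in $\Int$, and so is fully
  faithful. Every descent datum in $\DD$ comes from some $Z\to B$ in $\Int$
  with $p^*Z$ in $\DD$, and it remains to see that $Z$ lies in $\DD$.

  The functor $LR$ preserves pullbacks, and the counit is invertible at $B$ and
  $B'$. Hence $p^*$ takes the counit $LRZ\to Z$ to the counit at $p^*Z$, which
  is invertible. Being monadic, $p^*$ reflects isomorphisms, so $Z\cong LRZ$.
\end{proof}

\begin{remark}
  The proof in \cite{PL} uses Theorem~10.3 there, according to which the image
  of $L$ consists of all the $T$-categories with a discrete object of objects.
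  Under \ref{H1}--\ref{H3}, this is so if and only if $T\trm$ is discrete.
  Indeed, in that case the condition on arities is vacuous; conversely, the
  arity map of $K\trm$ is the identity of $T\trm$, which factors through the
  monomorphism $\epsilon_{T\trm}$ only if the latter is invertible. The
  description fails, for instance, for the monad $\mathbb R\times-$ on $\Top$
  given by addition. Corollary~\ref{cor:descent} shows that the reflection of
  effective descent morphisms is unaffected.
\end{remark}

\section{Epilogue}
\label{sect:epilogue}

The original proof constructs conjoints in double categories of lax functors,
presents pseudodouble categories as pseudo-algebras, and verifies by a calculus
of mates that both change-of-base functors preserve the axioms and are adjoint
\cite[Theorem~3.6, Proposition~4.1, Theorems~5.2 and~6.1]{PL}. For the
embedding theorem, the identities \eqref{eq:inverse} and the pullback
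\eqref{eq:P} take the place of all these steps. What makes this possible is
that the strong conjoint condition, applied to unit matrices, forces $\phi$ to
be monic.

Our argument is specific to matrices and spans. It does not reprove the general
change-of-base theorems of \cite{PL}, which apply to other pseudodouble
categories and are of interest in themselves.

\end{document}
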